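\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\IE}{{\mathbb{E}}}
\newcommand{\IP}{{\mathbb{P}}}
\newcommand{\IQ}{{\mathbb{Q}}}
\newcommand{\IR}{{\mathbb{R}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\GG}{{\mathcal{G}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\cA}{{\mathcal{A}}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\<{\langle}
\def\>{\rangle}

\title{\bf A Short Proof of the Heat Kernel Estimates for Brownian Motion with Drift on Spaces with Varying Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Lou's two-sided small time heat kernel estimates for Brownian motion with singular drift on a plane with a half line attached. The proof rests on a general comparison theorem. Under two polynomial bounds, a Girsanov transform turns a transition density $p$ into one that lies between constant multiples of $p^{1+\delta(t)}$ and $p^{1-\delta(t)}$, where $\delta(t)$ is of the order of a positive power of $t$. Both bounds follow from H\"older's inequality for the pinned process. No gradient estimate, perturbation series or chain argument is needed.
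\end{abstract}

\medskip\noindent
{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J60, 60J35; Secondary 31C25, 35K08

\smallskip\noindent
{\bf Keywords and phrases}: Space of varying dimension, singular drift, heat kernel estimates, Girsanov transform, pinned process

\section{Introduction}\label{S:1}

Chen and Lou \cite{CL} constructed Brownian motion with varying dimension (BMVD) and found sharp bounds for its heat kernel. Lou \cite{L} showed that the small time bounds survive the addition of a singular drift. The purpose of this paper is to prove her theorem by a simpler method.

Fix $\eps,\kappa>0$ and let $D:=\{x\in\IR^2:|x|>\eps\}$. Collapse the closed disc $\IR^2\setminus D$ to a point $a^*$, and identify $a^*$ with the origin of $\IR_+:=[0,\infty)$. The result is the space $E=D\cup\IR_+$. Let $m$ be Lebesgue measure on $D$ and $\kappa$ times Lebesgue measure on $\IR_+$. Let $\rho$ be the geodesic distance on $E$, and put $|x|_\rho:=\rho(x,a^*)$. BMVD is the diffusion of the regular, strongly local Dirichlet form $\frac12\int_E\nabla f\cdot\nabla g\,dm$ on $L^2(m)$ with domain
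\[
\FF:=\big\{f:\ f|_D\in W^{1,2}(D),\ f|_{\IR_+}\in W^{1,2}(\IR_+),\ f=f(0)\text{ on }\partial D\big\};
\]
see \cite[Theorem 2.2]{CL}.

A drift $b$ is real-valued on $\IR_+$ and $\IR^2$-valued on $D$. The scalar drifts of \cite{L} are those with two equal components on $D$. We write $b\in L^{p_1,p_2}(E)$ if $|b|$ belongs to $L^{p_1}(\IR_+)$ and to $L^{p_2}(D)$. In \cite{L}, where $p_1>1$ and $p_2>2$, BMVD with drift $b$ is introduced through the form
\begin{equation}\label{e:Eb}
\EE^b(f,g):=\frac12\int_E\nabla f\cdot\nabla g\,dm-\int_E(b\cdot\nabla f)\,g\,dm,\qquad f,g\in\FF .
\end{equation}
This needs an interpretation when $p_1<2$, because the last integral can diverge: take $b(x)=x^{-1/2}$, $f'(x)=x^{-1/2}/|\log x|$ and $g=1$ near $0\in\IR_+$. We therefore move the singular part of the drift on $\IR_+$ into the measure. Let $b_0$ be the restriction of $b$ to $\{x\in\IR_+:|b(x)|>1\}$, extended by zero; if $p_1=\infty$, let $b_0:=0$. Then $b_0\in L^1(\IR_+)$, and $\beta:=b-b_0$ is bounded on $\IR_+$. Put
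\[
w(x):=\exp\Big(2\int_0^xb_0(r)\,dr\Big)\ \text{ on }\IR_+,\qquad w:=1\ \text{ on }D,\qquad \mu:=w\cdot m .
\]
The function $w$ is continuous and lies between two positive constants.

\begin{dfn}\label{D:X}
BMVD with drift $b$ is the diffusion $X$ associated with the following form on $L^2(\mu)$:
\[
\cA(f,g):=\EE(f,g)-\int_E(\beta\cdot\nabla f)\,g\,d\mu,\quad\text{where }\ \EE(f,g):=\frac12\int_E\nabla f\cdot\nabla g\,d\mu,\qquad f,g\in\FF.
\]
\end{dfn}

For $p_1\ge2$ this is exactly the process of \eqref{e:Eb}. For $p_1<2$ it is the limit of the processes of \eqref{e:Eb} with truncated drifts (Lemma \ref{L:form}). A version of $X$ that starts from every point is constructed in Section \ref{S:2}.

To state the estimates, let $h_t(x):=1\wedge(|x|_\rho/\sqrt t)$, and for $\alpha>0$ set
\[
H_\alpha(t,x,y):=
\begin{cases}
t^{-1/2}e^{-\alpha\rho(x,y)^2/t}, & x\in\IR_+\text{ or }y\in\IR_+,\\[1mm]
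t^{-1/2}e^{-\alpha(|x|_\rho^2+|y|_\rho^2)/t}+t^{-1}h_t(x)h_t(y)e^{-\alpha|x-y|^2/t}, & x,y\in D,
\end{cases}
\]
\[
p^0_\alpha(t,x,y):=
\begin{cases}
t^{-1}e^{-\alpha|x-y|^2/t}, & x,y\in D\text{ and }\max\{|x|_\rho,|y|_\rho\}>1,\\
H_\alpha(t,x,y), & \text{otherwise}.
\end{cases}
\]
Up to constant factors and a rescaling of $\alpha$, $p^0_\alpha$ is the function in \cite[(1.3)]{L}. The main result is \cite[Theorem 1.9]{L}, with the endpoint $p_1=1$ added.

\begin{thm}\label{T:main}
Let $T>0$ and $b\in L^{p_1,p_2}(E)$, where $p_1\in[1,\infty]$ and $p_2\in(2,\infty]$. Then $X$ has a transition density $p^b(t,x,y)$ with respect to $m$, continuous in each of $x$ and $y$. There are constants $C_1,C_2>0$ and $0<\alpha_1<\alpha_2$ such that
\[
C_1\,p^0_{\alpha_2}(t,x,y)\le p^b(t,x,y)\le C_2\,p^0_{\alpha_1}(t,x,y),\qquad (t,x,y)\in(0,T]\times E\times E.
\]
\end{thm}

The proof in \cite{L} adapts the Duhamel method used in Euclidean space by Zhang \cite{Z}. It bounds the gradient of the heat kernel of BMVD, proves a convolution inequality for each configuration of three points, sums a series, and obtains the lower bound by chaining. We replace all of these steps by the next theorem, which involves no geometry.

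\begin{thm}\label{T:comp}
Let $(Z_t,\GG_t,\IP_x)$ be a conservative Markov process on a metric space. Suppose that it has a transition density $p(t,x,y)$ with respect to a $\sigma$-finite measure $\mu$, which is continuous in $y$ and satisfies the Chapman--Kolmogorov equation at every point. Under each $\IP_x$, let $N$ be a continuous local martingale with $N_0=0$ and $\<N\>_t=\int_0^tV(Z_s)\,ds$, for a fixed Borel function $V\ge0$. Assume that, for some constants $K,\nu,\gamma,T>0$,
\begin{equation}\label{e:hyp}
p(t,x,y)\le Kt^{-\nu}\quad\text{and}\quad\IE_x\<N\>_t\le Kt^\gamma\qquad\text{for all }x,y\text{ and }0<t\le T.
\end{equation}
Then $M:=\exp(N-\frac12\<N\>)$ is a martingale on $[0,T]$. For $0<t\le T$, the measure $\IE_x[M_t;Z_t\in dy]$ has a $\mu$-density $q(t,x,y)$ that is continuous in $y$ and satisfies
\begin{equation}\label{e:comp}
C_3^{-1}\,p(t,x,y)^{1+\delta(t)}\le q(t,x,y)\le C_3\,p(t,x,y)^{1-\delta(t)},\qquad \delta(t):=\tfrac12\,(t/T)^{\gamma/2},
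\end{equation}
for all $x,y$. The constant $C_3$ depends only on $K,\nu,\gamma$ and $T$.
\end{thm}

The point of \eqref{e:comp} is that $t^{\pm\delta(t)}$ is bounded. Raising a heat kernel bound to the power $1\pm\delta(t)$ therefore changes the Gaussian constant, but not the power of $t$ in front. In particular it does not mix the one-dimensional factor $t^{-1/2}$ with the two-dimensional factor $t^{-1}$.

Several ingredients are borrowed. Girsanov's formula under a conditioned law is a familiar way to compare kernels; see Cranston and Zhao \cite{CZ} for Green functions, and Qian, Russo and Zheng \cite{QRZ} for transition densities. Letting an integrability exponent vary with time is in the spirit of Davies and Simon \cite{DS}. We are not aware of an earlier statement of Theorem \ref{T:comp}. The reduction to the signed radial process in Proposition \ref{P:ref} is due to Chen and Lou \cite{CL}, and was used for related models, some with a weight on the half line, in \cite{LL,O}. Splitting the time interval in half in that proof is a device of Grigor'yan and Saloff-Coste \cite{GS}.

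We write $f\lesssim g$ if $f\le cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. For a family $F_\alpha$, the notation $f\approx F_\alpha$ means that $F_{\alpha''}\lesssim f\lesssim F_{\alpha'}$ for some $\alpha',\alpha''>0$. Throughout, $0<t\le T$ with $T$ arbitrary, and constants do not depend on $t,x,y$ unless indicated. We take no result from \cite{L}, and quote only two classical Euclidean heat kernel estimates.

\begin{description}
\item{\rm(A)} (Aronson \cite[Theorems 7 and 10]{A}.) Let $a_1,a_2$ be bounded measurable functions on $\IR$ with $\inf a_1>0$. The heat kernel $\Gamma$ of $\partial_\xi(a_1\partial_\xi)+a_2\partial_\xi$ is continuous, has total mass one, and satisfies $\Gamma(t,\xi,\xi')\approx t^{-1/2}e^{-\alpha|\xi-\xi'|^2/t}$.
\item{\rm(B)} (\cite[Theorem 1.1]{CKP} with zero drift; see also \cite[Theorem 1.3 and Remark 1.4]{CKS}.) The transition density of planar Brownian motion killed on leaving $D$ satisfies $p_D(t,x,y)\approx t^{-1}h_t(x)h_t(y)e^{-\alpha|x-y|^2/t}$.
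\end{description}

Section \ref{S:2} represents $X$ as a Girsanov transform of a rotationally invariant process. Section \ref{S:3}, which is independent of Section \ref{S:2}, proves Theorem \ref{T:comp}. Theorem \ref{T:main} is deduced in Section \ref{S:4}.

\section{Preliminaries: Reference Process and Girsanov Transform}\label{S:2}

Since $p_2>2$ and $\beta$ is bounded on $\IR_+$, the H\"older and Gagliardo--Nirenberg inequalities give, for every $\eta>0$,
\begin{equation}\label{e:GN}
\|\beta g\|_{L^2(\mu)}\le\eta\|\nabla g\|_{L^2(\mu)}+c_\eta\|g\|_{L^2(\mu)},\qquad g\in\FF.
\end{equation}
So for large $\lambda$ the form $\cA_\lambda:=\cA+\lambda(\cdot,\cdot)_\mu$ is bounded and coercive on $\FF$. Its resolvent $G_\lambda:L^2(\mu)\to\FF$ is defined by $\cA_\lambda(G_\lambda f,g)=(f,g)_\mu$ for all $g\in\FF$.

\begin{lem}\label{L:form}
If $b_0\in L^2(\IR_+)$, in particular if $p_1\ge2$, then $G_\lambda$ is the resolvent of $\EE^b$ on $L^2(m)$. In general, $G_\lambda$ is the norm limit of the resolvents of $\EE^{b_n}$, where $b_n:=\beta+b_0\mathbf 1_{\{|b_0|\le n\}}$.
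\end{lem}

\begin{proof}
If $b_0\in L^2$, then $g\mapsto wg$ is a bijection of $\FF$. Since $w'=2b_0w$, we have $\EE^b(f,wg)=\cA(f,g)$, and also $(f,wg)_m=(f,g)_\mu$. So the two resolvent equations coincide. This applies to each $b_n$. The corresponding weights converge uniformly to $w$, so the coercive forms converge in norm to $\cA_\lambda$, and their inverses converge too.
\end{proof}

The symmetric form $(\EE,\FF)$ on $L^2(\mu)$ is regular and strongly local, because $w\asymp1$. Let $P_t$ be its semigroup and $(Z_t,\GG_t,\IP_x)$ its diffusion. We call $Z$ the reference process.

\begin{prop}\label{P:ref}
$Z$ can be taken to be a conservative Feller diffusion. It has a continuous symmetric transition density $p(t,x,y)$ with respect to $\mu$, and $p\approx H_\alpha$.
\end{prop}

\begin{proof}
Let $u(x):=-|x|_\rho$ on $\IR_+$ and $u(x):=|x|_\rho$ on $D$. The image of $\mu$ under $u$ is $W(r)\,dr$, where $W(r)=(\eps+r^+)W_0(r)$, with $W_0(r)=2\pi$ for $r>0$ and $W_0(r)=\kappa w(-r)/\eps$ for $r<0$. On radial functions $g\circ u$, the form $\EE$ is $\frac12\int_\IR(g')^2W\,dr$. In the coordinate $\xi=\int_0^rW_0$, its generator is
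\[
\frac12\,\partial_\xi(W_0^2\,\partial_\xi)+\frac{W_0\mathbf 1_{\{r>0\}}}{2(\eps+r)}\,\partial_\xi .
\]
As $W_0\asymp1$, (A) applies. Hence the radial semigroup $K_t$ is conservative and Feller, and it has a continuous symmetric kernel $k$ with respect to $W\,dr$ such that
\begin{equation}\label{e:k}
k(t,r,r')\approx(\eps+r'^+)^{-1}\,t^{-1/2}e^{-\alpha|r-r'|^2/t}.
\end{equation}

Let $\bar f(r)$ be the mean of $f$ over $\{u=r\}$. Since $\EE$ is rotationally invariant, the splitting $f=\bar f\circ u+(f-\bar f\circ u)$ is orthogonal both in $L^2(\mu)$ and for $\EE$. For $f\in\FF$ the second summand vanishes on $\IR_+$, and so belongs to $W_0^{1,2}(D)$. Therefore
\[
P_tf=(K_t\bar f)\circ u+P^D_t(f-\bar f\circ u),
\]
where $P^D_t$ is the semigroup with kernel $p_D$, extended by zero off $D\times D$. This formula shows that $P_t$ is conservative and Feller, and that it has the continuous kernel
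\[
p(t,x,y)=k(t,u(x),u(y))+p_D(t,x,y)-\overline{p_D(t,x,\cdot)}\,(u(y)).
\]
By continuity, symmetry and the Chapman--Kolmogorov equation hold at every point. The process $Z$ has continuous paths, and from a point of $D$ it is a planar Brownian motion until the hitting time $\sigma$ of $a^*$. These two facts hold for quasi-every starting point by \cite[Chapter 4]{FOT}, and then for every starting point because $P_t$ has a density.

If $x$ or $y$ is in $\IR_+$, then $p(t,x,y)=k(t,u(x),u(y))$ and $|u(x)-u(y)|=\rho(x,y)$. So \eqref{e:k} and the symmetry of $k$ give the estimate in this case.

Now let $x,y\in D$, and put $\bar p:=p-p_D\ge0$. By (B), it remains to prove
\begin{equation}\label{e:pbar}
\bar p(t,x,y)\approx t^{-1/2}e^{-\alpha(|x|_\rho^2+|y|_\rho^2)/t}.
\end{equation}
Set $F(x,y):=\int_E\bar p(t/2,x,z)\,p(t/2,z,y)\,\mu(dz)$. Subtracting the Chapman--Kolmogorov equations for $p$ and $p_D$ gives
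\[
\bar p(t,x,y)=F(x,y)+\int_Ep_D(t/2,x,z)\,\bar p(t/2,z,y)\,\mu(dz),
\]
so that $F(x,y)\le\bar p(t,x,y)\le F(x,y)+F(y,x)$. For the lower bound in \eqref{e:pbar}, restrict the integral defining $F$ to $z\in[0,\sqrt t\,]\subset\IR_+$. There $\bar p(t/2,x,z)=p(t/2,x,z)$, and the case already proved applies to both factors. For the upper bound, the strong Markov property gives
\[
F(x,y)=\IE_x\big[p(t-\sigma,a^*,y);\,\sigma\le t/2\big]\lesssim\IP_x(\sigma\le t)\,t^{-1/2}e^{-c|y|_\rho^2/t}.
\]
Finally $\IP_x(\sigma\le t)\le e^{-|x|_\rho^2/2t}$, because to reach the disc the Brownian motion must reach the tangent line at the point of the disc nearest to $x$.
\end{proof}

In particular $p(t,x,y)\lesssim1/t$. Jensen's inequality then gives $P_s(|\beta|^2)\lesssim1+s^{-2/p_2}$ for $s\le T$, and hence
\begin{equation}\label{e:kato}
\sup_{x\in E}\IE_x\int_0^t|\beta(Z_s)|^2\,ds\lesssim t^\gamma,\qquad\gamma:=1-2/p_2>0.
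\end{equation}

We now define the stochastic integral of $\beta$ along $Z$. For $v\in\FF$, let $N^v$ be the martingale part of $v(Z)$ in Fukushima's decomposition \cite[Theorem 5.2.2]{FOT}. Its brackets are $\<N^v,N^{v'}\>_t=\int_0^t(\nabla v\cdot\nabla v')(Z_s)\,ds$. Partition $E\setminus\{a^*\}$ into countably many relatively compact Borel sets $A_j$, each inside $D$ or $(0,\infty)$. Choose $v_{j,i}\in C_c^\infty(E\setminus\{a^*\})$ equal to the $i$-th Euclidean coordinate near $A_j$, and set
\[
N_t:=\sum_{j,i}\int_0^t(\beta_i\mathbf 1_{A_j})(Z_s)\,dN^{v_{j,i}}_s .
\]
The terms are defined for every starting point, since points of $\IR_+$ have positive capacity and $Z$ is a Brownian motion in $D$. They are orthogonal, and the sum converges in $L^2(\IP_x)$ by \eqref{e:kato}. Thus $N$ is a continuous martingale additive functional with
\begin{equation}\label{e:br}
\<N\>_t=\int_0^t|\beta(Z_s)|^2\,ds,\qquad\<N,N^v\>_t=\int_0^t(\beta\cdot\nabla v)(Z_s)\,ds.
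\end{equation}
So the hypotheses of Theorem \ref{T:comp} hold, with $\nu=1$, for every $T$. In particular $M=\exp(N-\frac12\<N\>)$ is a martingale multiplicative functional, and $d\IQ_x:=M_t\,d\IP_x$ on $\GG_t$ defines a diffusion starting from every point. The next lemma identifies it with $X$. It is a case of a general result of Fitzsimmons and Kuwae \cite{FK}; we include the short proof.

\begin{lem}\label{L:gir}
For large $\lambda$ and bounded $f\in L^2(\mu)$, we have $G_\lambda f(x)=\int_0^\infty e^{-\lambda t}\,\IE_x[M_tf(Z_t)]\,dt$ for a.e.\ $x$.
\end{lem}

\begin{proof}
Assume $|f|\le1$, and let $v$ be the quasi-continuous version of $G_\lambda f$. Testing with $g=(\pm v-1/\lambda)^+$ gives $\cA_\lambda(g,g)=\int(\pm f-1)g\,d\mu\le0$, so $|v|\le1/\lambda$. Next, $\EE(v,g)=\int(f-\lambda v+\beta\cdot\nabla v)\,g\,d\mu$ for all $g\in\FF$. By \eqref{e:GN}, the signed measure on the right has total variation of finite energy. Hence, by \cite[Theorem 5.4.2]{FOT}, for quasi-every $x$ we have $\IP_x$-a.s.
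\[
v(Z_t)=v(Z_0)+N^v_t-\int_0^t(f-\lambda v+\beta\cdot\nabla v)(Z_s)\,ds.
\]
By Girsanov's theorem and \eqref{e:br}, $N^v_t-\int_0^t(\beta\cdot\nabla v)(Z_s)\,ds$ is a local $\IQ_x$-martingale. Therefore so is the bounded process $e^{-\lambda t}v(Z_t)+\int_0^te^{-\lambda s}f(Z_s)\,ds$. Take expectations and let $t\to\infty$.
\end{proof}

\begin{rmk}\rm
The weight $w$ serves only to cover $p_1<2$, where $b^2$ need not be locally integrable on $\IR_+$. For $p_1\ge2$ one may take $w\equiv1$ and $\beta=b$. Proposition \ref{P:ref} is then the estimate for BMVD in \cite[Theorem 1.3]{CL}, and \eqref{e:kato} holds with $\gamma=\min\{1-1/p_1,\,1-2/p_2\}$.
\end{rmk}

\section{Comparison of Transition Densities}\label{S:3}

In this section we assume only the hypotheses of Theorem \ref{T:comp}. The first lemma says that, over a time $h$, the increments of $M$ have bounded moments up to order $h^{-\gamma/2}$.

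\begin{lem}\label{L:mom}
$M$ is a martingale on $[0,T]$. Let $0\le s<s+h\le T$ and $R:=M_{s+h}/M_s$. For all $L>0$ and $\ell\ge1$, uniformly in $x$, $s$ and $h$:
\begin{description}
\item{\rm(i)} $\IE_x[R^\lambda]\le c_L$ whenever $|\lambda|\ge1$ and $\lambda^2h^\gamma\le L$;
\item{\rm(ii)} $\|R-1\|_{L^\ell(\IP_x)}\le c_\ell\,h^{\gamma/2}$.
\end{description}
\end{lem}

\begin{proof}
Write $\Delta N$ and $\Delta A$ for the increments of $N$ and $\<N\>$ over $[s,s+h]$. Choose an integer $j$ with $3KLj^{-\gamma}\le\frac12$. Then $\sup_z\IE_z[3\lambda^2\<N\>_{h/j}]\le\frac12$. Expanding the exponential and using the Markov property (Khas'minskii's lemma \cite{K}) gives $\sup_z\IE_z\exp(3\lambda^2\<N\>_{h/j})\le2$. By the Markov property again, $\IE_x\exp(3\lambda^2\Delta A)\le2^j$. The case $\lambda=1$, $h=T$, $L=T^\gamma$ implies Novikov's condition, so $M$ is a martingale. In general
\[
R^\lambda=\big(e^{2\lambda\Delta N-2\lambda^2\Delta A}\big)^{1/2}\big(e^{(2\lambda^2-\lambda)\Delta A}\big)^{1/2}.
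\]
The first bracket has mean at most one, being the value of a positive local martingale started at one. So (i) follows from the Cauchy--Schwarz inequality. For (ii), put $\lambda:=(T/h)^{\gamma/2}\ge1$. Bernoulli's inequality gives $|R-1|\le\lambda^{-1}(R^\lambda+R^{-\lambda})$, and we apply (i) with the exponents $\pm\ell\lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:comp}.}
Fix $t,x,y$ and write $p:=p(t,x,y)$. Put $t_k:=2^{-k}t$ and $s_k:=t-t_k$. The interval $[s_{k-1},s_k]$ has length $t_k$, and it ends a time $t_k$ before $t$. For $\GG_{s_n}$-measurable $F$ define
\[
\Pi_n(F):=\IE_x\big[F\,p(t_n,Z_{s_n},y)\big].
\]
This is the unnormalized law of $Z$ pinned at $Z_t=y$. By the Markov property and the Chapman--Kolmogorov equation, $\Pi_n$ agrees with $\Pi_k$ on $\GG_{s_k}$ for $k\le n$. Hence $\Pi_n(1)=p$, and $\Pi_n(F)\le Kt_k^{-\nu}\,\IE_xF$ if $F\ge0$ is $\GG_{s_k}$-measurable. Let $F_k\ge0$ be $\GG_{s_k}$-measurable, and let $\lambda_k>0$ satisfy $\sum_{k\le n}1/\lambda_k\le1$. H\"older's inequality for the measure $\Pi_n$ gives
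\begin{equation}\label{e:key}
\Pi_n(F_1\cdots F_n)\le p^{\,1-\sum_{k\le n}1/\lambda_k}\prod_{k=1}^n\Big(Kt_k^{-\nu}\,\IE_x\big[F_k^{\lambda_k}\big]\Big)^{1/\lambda_k}.
\end{equation}

{\it Step 1. The two bounds.} Choose
\[
\frac1{\lambda_k}:=\frac{2^{\gamma/2}-1}{2}\Big(\frac{t_k}T\Big)^{\gamma/2},\qquad\text{so that}\qquad\delta_n:=\sum_{k=1}^n\frac1{\lambda_k}\ \uparrow\ \delta(t)\le\frac12 .
\]
Let $R_k:=M_{s_k}/M_{s_{k-1}}$. Since $\lambda_k^2t_k^\gamma$ is a constant, Lemma \ref{L:mom}(i) gives $\IE_x[R_k^{\pm\lambda_k}]\le c$. Apply \eqref{e:key} with $F_k=R_k$, and then with $F_k=R_k^{-1}$. The logarithm of the product in \eqref{e:key} is at most a constant times $\sum_kt_k^{\gamma/2}(1+|\log t_k|)$, which is bounded for $t\le T$. Therefore $\Pi_n(M_{s_n}^{\pm1})\le C_3\,p^{1-\delta_n}$. Put
\[
q_n(t,x,y):=\Pi_n(M_{s_n})=\IE_x\big[M_{s_n}\,p(t_n,Z_{s_n},y)\big].
\]
The Cauchy--Schwarz inequality gives $p^2\le\Pi_n(M_{s_n})\,\Pi_n(M_{s_n}^{-1})$. Consequently
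\begin{equation}\label{e:qn}
C_3^{-1}\,p^{1+\delta_n}\le q_n(t,x,y)\le C_3\,p^{1-\delta_n}.
\end{equation}

{\it Step 2. Passage to the limit.} We have $q_n-q_{n-1}=\Pi_n\big(R_1\cdots R_{n-1}(R_n-1)\big)$. Apply \eqref{e:key} with $F_k=R_k$ for $k<n$ and $F_n=|R_n-1|$, replacing $\lambda_n$ by the fixed exponent $\ell:=\max\{2,4\nu/\gamma\}$. By Lemma \ref{L:mom}(ii),
\[
|q_n-q_{n-1}|\le c(t)\,t_n^{-\nu/\ell}\,t_n^{\gamma/2}\le c'(t)\,2^{-n\gamma/4}
\]
for all $x,y$. So $q_n$ converges, uniformly in $(x,y)$, to a function $q$, and \eqref{e:comp} follows from \eqref{e:qn}. Each $q_n$ is continuous in $y$ by dominated convergence, hence so is $q$. Finally, for a Borel set $B$ with $\mu(B)<\infty$, the Markov property gives
\[
\int_Bq_n(t,x,y)\,\mu(dy)=\IE_x[M_{s_n};Z_t\in B].
\]
Since $M_{s_n}\to M_t$ in $L^1(\IP_x)$, letting $n\to\infty$ shows that $q$ is the required density. \qed

\section{Small Time Heat Kernel Estimates}\label{S:4}

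It remains to raise $H_\alpha$ to the power $1\pm\delta(t)$. The factor $h_t(x)h_t(y)$ can be arbitrarily small, so we first add a harmless term. Put
\[
\wt H_\alpha(t,x,y):=H_\alpha(t,x,y)+\mathbf 1_{\{x,y\in D\}}\,t^{-1/2}e^{-\alpha|x-y|^2/t}.
\]

\begin{lem}\label{L:elem}
For each $\alpha>0$ we have $H_\alpha\le\wt H_\alpha\lesssim H_{\alpha/2}$ and $p^0_{4\alpha}\lesssim H_\alpha\lesssim p^0_{c\alpha}$, where $c:=(2+2\eps)^{-2}$.
\end{lem}

\begin{proof}
We need only consider $x,y\in D$, and for the second claim only $\max\{|x|_\rho,|y|_\rho\}>1$. Write $S:=|x|_\rho^2+|y|_\rho^2$. If $S>1$, then $|x-y|\le(2+2\eps)\sqrt S$, which gives $H_\alpha\lesssim p^0_{c\alpha}$.

The other two inequalities are lower bounds for $H$. If $h_t(x)h_t(y)=1$, they follow from the second term of $H$. Otherwise one of $|x|_\rho,|y|_\rho$ is less than $\sqrt t$, so $S\le3t+2|x-y|^2$, and they follow from the first term. Indeed,
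\[
t^{-1/2}e^{-\alpha S/2t}\gtrsim t^{-1/2}e^{-\alpha|x-y|^2/t},
\]
and when $S>1$,
\[
t^{-1/2}e^{-\alpha S/t}\gtrsim t^{-1}e^{-2\alpha S/t}\gtrsim t^{-1}e^{-4\alpha|x-y|^2/t}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:main}.}
By Theorem \ref{T:comp} and Lemma \ref{L:gir}, $X$ has the transition density $p^b(t,x,y)=q(t,x,y)w(y)$ with respect to $m$. It is continuous in $y$, and $q$ satisfies \eqref{e:comp}. By Proposition \ref{P:ref} and Lemma \ref{L:elem}, $\wt H_{\alpha''}\lesssim p\lesssim\wt H_{\alpha'}$ for some $\alpha',\alpha''>0$.

Now $\wt H_\alpha$ is a sum of at most two terms $Ae^{-\alpha r/t}$, where $r\ge0$ and $A$ do not depend on $\alpha$, and $t^{-1/2}\le A\le t^{-1/2}+t^{-1}$. Since $\delta(t)(1+|\log t|)$ is bounded, $A^{\pm\delta(t)}\asymp1$. Also $(a_1+a_2)^\theta\asymp a_1^\theta+a_2^\theta$ for $a_1,a_2\ge0$ and $\frac12\le\theta\le\frac32$. Hence $(\wt H_\alpha)^{1\pm\delta(t)}\asymp\wt H_{(1\pm\delta(t))\alpha}$, and \eqref{e:comp} yields
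\[
\wt H_{3\alpha''/2}\lesssim p^{1+\delta(t)}\lesssim p^b\lesssim p^{1-\delta(t)}\lesssim\wt H_{\alpha'/2}.
\]
By Lemma \ref{L:elem}, this is the asserted estimate.

Finally we check continuity in $x$. For $0<h<t/2$, the Markov property of $X$ gives $q(t,x,y)=\IE_x[M_h\,q(t-h,Z_h,y)]$ for a.e.\ $y$, and so for every $y$ by continuity. By Lemma \ref{L:mom}(ii), $q(t,\cdot,y)$ is therefore the uniform limit of $P_h[q(t-h,\cdot,y)]$ as $h\to0$. These functions are continuous by Scheff\'e's lemma, because $p$ is continuous and $P_h1=1$. \qed

\end{document}
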